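\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}

\title[K3 quotients by group schemes of order $p$]
{K3 quotients by group schemes of order $p$ in characteristic $p$: a short proof}
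\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14J28 (Primary) 14L15, 14L30 (Secondary)}

\begin{document}

\begin{abstract}
Matsumoto determined the singularities of the RDP K3 surfaces that are quotients of
RDP K3 surfaces by $\mu_p$, $\alpha_p$, or $\bZ/p\bZ$ in characteristic $p$, and proved
a converse producing K3-like coverings. We give a short proof of both directions,
including the existence of all cases. For $\mu_p$ and $\alpha_p$, one formula of
Riemann--Hurwitz type replaces the classification of derivations on RDPs and the
computation of their extensions to resolutions.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{RDP K3 surface} is a proper surface with at worst rational double points (RDPs)
whose minimal resolution is a K3 surface.

If a K3 surface has a symplectic automorphism of prime order $l$ different from the
characteristic, then $l \leq 7$ and the quotient has $24/(l+1)$ singular points of type
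$A_{l-1}$. This goes back to Nikulin \cite{Nik}. In characteristic $p$ there are three
group schemes of order $p$. Dolgachev--Keum \cite{DK} studied actions of $\bZ/p\bZ$, and
Matsumoto \cite{Mat-mu} those of $\mu_p$. The main theorem of
\cite[Theorems 4.6 and 7.3]{Mat} treats $\bZ/p\bZ$, $\mu_p$, and $\alpha_p$ together. It
says that the singularities of a K3 quotient are those of Table \ref{table:main}, and
that conversely such singularities give rise to a covering by a K3-like surface.

In this paper we prove that theorem again, in full (Theorems \ref{thm:inf} and
\ref{thm:main}). The original proof, which is the only one we know of, depends on
extensive local computations. It uses the classification of fixed-point-free derivations
on RDPs, a classification of quotient singularities in characteristic $2$ reaching into
the elliptic ones, the zeros and poles of a derivation on the resolution of each relevant
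RDP, and a case-by-case study of local coverings
\cite[3.3, 3.6, 3.8, 3.9, 3.11, 6.6]{Mat}. Our proof uses no result of \cite{Mat} or
\cite{Mat-mu}, and no derivation is ever lifted to a blow-up.

\medskip

The paper is arranged as follows.

In Section \ref{sec:prelim} we locate the fixed points by duality, and recall the
derivation on the quotient that is dual to a $\mu_p$- or $\alpha_p$-action. Together these
force the quotient singularities to have the form $z^p = f(x,y)$. Section \ref{sec:local}
contains two elementary lemmas on such singularities, phrased in terms of
$s = \dim_k k[[x,y]]/(f_x,f_y)$.

The key step is in Section \ref{sec:actions}. For a $\mu_p$- or $\alpha_p$-covering
$X \to Y$ we apply Noether's formula directly to the singular surfaces $X$ and $Y$, and find
\[
 \chi(\cO_X) = 2p - \frac{p^2-1}{12} \sum_{P \in \Sing(Y)} s_P
\]
(Proposition \ref{prop:RH}). So $X$ is K3-like exactly when $\sum s_P = 24/(p+1)$. We use
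this three times: to find the singularities of a quotient, to show that the covering in the
converse is K3-like, and to find the singularities of that covering.

In Section \ref{sec:coverings} we treat coverings of RDPs, using one cohomology class on
each. The classification and its converse are completed in Section \ref{sec:main}.
Section \ref{sec:examples} realizes every case by an example that can be checked by hand.

\medskip

Several ideas are kept from \cite{Mat}: the dual derivation, the lattice argument for
torsion classes (which originates with Nikulin), the construction of a global torsor from
local cohomology classes, and the count for $\bZ/p\bZ$ through the filtration of
\cite[Proposition 1.6]{DK}. The trace map and the $1$-form of a torsor are used as in
Bombieri--Mumford \cite{BM}. The singularities $z^p = f(x,y)$ and their Tjurina numbers
were applied to K3-like coverings of Enriques surfaces by Ekedahl--Hyland--Shepherd-Barron
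\cite{EHS} and Schr\"oer \cite{Sch}. For torsors over RDPs in general see \cite{LMM}. Like
\cite{Mat}, we rely on Artin's equations and fundamental groups of RDPs \cite{Art77}, and
we follow his notation.

\medskip

The base field $k$ is algebraically closed of characteristic $p > 0$, and $G$ is one of
$\mu_p$, $\alpha_p$, $\bZ/p\bZ$. Surfaces are integral and projective; projectivity is
automatic for RDP K3 surfaces and their finite coverings. We write $X^{(p)}$ for the space
$X$ with the structure sheaf $\cO_X^p$. It is a twist of $X$ by an automorphism of $k$.

\begin{table}[ht]
\caption{Singularities of K3 quotients} \label{table:main}
\begin{tabular}{llc}
\toprule
$G$ & $\Sing(Y)$ & $\lvert\Pic(Y^{\sm})_{\tors}\rvert$ \\
\midrule
$\mu_p$ ($p \leq 7$) & $\frac{24}{p+1} A_{p-1}$ & $p$ \\
\midrule
$\alpha_2$ & $2D_4^0$, $D_8^0$, or $E_8^0$ & $1$ \\
$\alpha_3$ & $2E_6^0$ & $1$ \\
$\alpha_5$ & $2E_8^0$ & $1$ \\
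\midrule
$\bZ/2\bZ$ & $2D_4^1$, $D_8^2$, or $E_8^2$ & $1$ \\
$\bZ/3\bZ$ & $2E_6^1$ & $1$ \\
$\bZ/5\bZ$ & $2E_8^1$ & $1$ \\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries on actions and derivations} \label{sec:prelim}

\subsection{Fixed points}

An action of $\mu_p$ (resp.\ $\alpha_p$) is the same as a derivation $D$ with $D^p = D$
(resp.\ $D^p = 0$), and the ideal of $\Fix(G)$ is generated by the image of $D$. A
\emph{$G$-quotient morphism} $\pi \colon X \to Y$ is the quotient by a nontrivial action.
It is a $G$-torsor away from the fixed points. In particular, a smooth point that is not
fixed has smooth image.

\begin{defn}[cf.\ \cite{BM}, \cite{Mat}]
A Gorenstein surface $X$ is \emph{K3-like} if $\omega_X \cong \cO_X$ and
$H^1(X,\cO_X) = 0$. A $\mu_p$- or $\alpha_p$-quotient morphism $X \to Y$ is
\emph{maximal} if $X$ is smooth above $\Sing(Y)$. We call a $\bZ/p\bZ$-quotient morphism
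maximal if $X$ is smooth.
\end{defn}

When $\omega_X \cong \cO_X$, the vanishing of $H^1$ is equivalent to $\chi(\cO_X) = 2$.
The RDP K3 surfaces are the K3-like surfaces with at worst RDPs.

A domain $A$ is \emph{$F$-split} if $A \subset A^{1/p}$ has an $A$-linear retraction. The
hypersurface $k[[x,y,z]]/(\Phi)$ is $F$-split if and only if
$\Phi^{p-1} \notin (x^p,y^p,z^p)$ (Fedder's criterion \cite{Fed}). For $p \geq 7$ all RDPs
are $F$-split \cite[Theorem 1.1]{Hara}.

\begin{lem} \label{lem:fixed}
Let $\pi \colon X \to Y$ be a $G$-quotient morphism between normal K3-like surfaces.
\begin{enumerate}
\item $\pi$ is a torsor over $Y^{\sm}$. Hence $\Supp\Fix(G) = \pi^{-1}(\Sing(Y))$ if
$\pi$ is maximal.
\item If $G = \alpha_p$ and $Y$ is an RDP K3 surface, then $p \leq 5$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\Tr \colon \pi_*\cO_X \to \cO_Y$ as $1 - D^{p-1}$, $D^{p-1}$, $\sum_{g \in G} g$
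for $G = \mu_p$, $\alpha_p$, $\bZ/p\bZ$ respectively. It is a nonzero global section of
\[
 \mathcal{H}om(\pi_*\cO_X, \cO_Y) \cong \pi_*\omega_X \cong \pi_*\cO_X ,
\]
so it generates this $\pi_*\cO_X$-module. Let $A = \cO_{Y,P}$ and $B = (\pi_*\cO_X)_P$.
Then every $A$-linear map $B \to A$ is of the form $b \mapsto \Tr(b'b)$ with $b' \in B$.

Suppose $G \neq \mu_p$. If $A \subset B$ has a retraction, then $\Tr(b') = 1$ for some
$b'$. All traces vanish at a fixed point, so there is no fixed point above $P$. A retraction
exists if $P$ is smooth, since $B$ is then free. Suppose $G = \mu_p$ and $P$ is smooth. The
eigenspaces $B_i$ of $D$ are free of rank one. For a generator $b$ of $B_1$ there is $b'$
with $\Tr(b'b) = 1$, that is, $b'_{-1}b = 1$. So $D(b) = b$ is a unit. This proves (1).

In (2) we have $B \subset A^{1/p}$. If $p \geq 7$, a retraction therefore exists at every
$P$, and $\pi$ is a torsor. But $H^1(Y,\cO_Y) = 0$ implies $H^1(Y,\alpha_p) = 0$, and the
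trivial torsor is not reduced.
\end{proof}

\subsection{Torsors and the dual derivation}

Let $Y$ be a normal K3-like surface, $j \colon U = Y^{\sm} \to Y$ the inclusion, and
$\omega$ a nowhere vanishing $2$-form on $U$. The \emph{covering associated with} a
$G$-torsor $T \to U$ is $X = \Spec_Y j_*\cO_T$. As $j_*\cO_T$ is coherent and reflexive,
$X$ is finite over $Y$ and Cohen--Macaulay. The action extends to $X$, with quotient $Y$,
and the construction commutes with completion at points of $Y$. By Lemma \ref{lem:fixed},
every $G$-quotient morphism between normal K3-like surfaces comes in this way from a
nontrivial torsor.

Let $G = \mu_p$ (resp.\ $\alpha_p$). Locally $T$ is given by $t^p = q$, and the forms
$dq/q$ (resp.\ $dq$) glue to a $1$-form $\eta$ on $U$. Define a derivation $D_\eta$ by
\[
 D_\eta(g)\,\omega = dg \wedge \eta .
\]
It extends to $Y$ by normality, and its fixed points on $U$ are the zeros of $\eta$.

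\begin{lem}[cf.\ {\cite[Proposition 2.15]{Mat}}] \label{lem:dual}
Suppose $T$ is a nontrivial $\mu_p$- or $\alpha_p$-torsor. Then $X$ is integral, and $T$
is singular exactly above the zeros of $\eta$. The derivation $D_\eta$ is $p$-closed, i.e.\
$D_\eta^p = hD_\eta$ with $h \in k(Y)$, and $\cO_Y^{D_\eta} = \cO_X^p$ wherever $X$ is
normal. If $X$ is normal, then $Y \to X^{(p)}$ is a $\mu_p$- or $\alpha_p$-quotient
morphism.
\end{lem}

\begin{proof}
If $\eta = 0$, then each $q$ has a unique $p$-th root, and these give a section of $T$. So
$\eta \neq 0$ and $X$ is integral. The Jacobian criterion gives $\Sing(T)$. The kernel of
$D_\eta$ on $k(Y)$ is $k(Y)^p(q) = k(X)^p$, a subfield of index $p$. This implies the
assertions on $D_\eta$. If $X$ is normal, then $D_\eta$ has finitely many fixed points. The
function $h$ is regular outside them, hence constant, and rescaling $\omega$ makes it $1$
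or $0$.
\end{proof}

\section{Local properties of Zariski singularities} \label{sec:local}

\begin{defn}[\cite{EHS}, \cite{Sch}]
A \emph{Zariski singularity} is a normal ring of the form
$A = k[[x,y,z]]/(z^p - f(x,y))$ with $f \in (x,y)^2$. We put
$s(A) = \dim_k k[[x,y]]/(f_x,f_y)$.
\end{defn}

The Tjurina number of $A$ is $p \cdot s(A)$, so $s(A)$ is finite and independent of the
presentation. The RDPs in the $\mu_p$ and $\alpha_p$ rows of Table \ref{table:main} are
Zariski singularities:
\[
\begin{array}{c|ccccc}
 & A_{p-1} & D_{2n}^0\ (p=2) & E_8^0\ (p=2) & E_6^0\ (p=3) & E_8^0\ (p=5) \\ \hline
f & xy & x^2y + xy^n & x^3+y^5 & x^2+y^4 & x^2+y^3 \\
s & 1 & 2n & 8 & 3 & 2
\end{array}
\]
In each of those configurations the values of $s$ add up to $24/(p+1)$.

The next lemma overlaps with the list of Zariski RDPs in \cite[Section 3]{Sch}; see also
\cite{KS} for $p = 3$.

\begin{lem} \label{lem:small}
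Let $A$ be a Zariski singularity and $s = s(A)$.
\begin{enumerate}
\item If $s = 1$, then $A$ is of type $A_{p-1}$.
\item Let $p \geq 3$. If $s \leq 3$ or $A$ is an RDP, then $p \nmid s+1$ and we can take
$f = x^2 + y^{s+1}$. If $A$ is an RDP, then moreover $\frac1p + \frac1{s+1} > \frac12$.
\item If $p = 2$ and $2 \leq s \leq 8$, then $A$ is $D_4^0$, $D_6^0$, $E_7^0$, $D_8^0$,
or $E_8^0$, and the subscript is $s$.
\end{enumerate}
\end{lem}

\begin{proof}
We may discard $p$-th powers from $f$ at any time by changing $z$. Give $x,y$ positive
integral weights $\alpha,\beta$, suppose that all terms of $f$ have weight $\geq d$, and
let $f_0$ be the part of weight $d$. We use two standard facts (cf.\ \cite{Arn}).
\begin{itemize}
\item[(a)] $s \geq (d-\alpha)(d-\beta)/\alpha\beta$.
\item[(b)] If $f_0$ has an isolated critical point and $d < 2(\alpha+\beta)$, then a
coordinate change takes $f$ to $f_0$.
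\end{itemize}
For (a), substitute $x^\alpha, y^\beta$ for $x,y$ in $f_x, f_y$, and bound the intersection
number by the product of the multiplicities. For (b), the graded complete intersection
$k[x,y]/(f_{0,x},f_{0,y})$ has top weight $2d - 2(\alpha+\beta) < d$. So the terms of any
weight $> d$ can be written $g_1f_{0,x} + g_2f_{0,y}$, and they are removed, one weight at
a time, by $(x,y) \mapsto (x-g_1,y-g_2)$.

Let $p \geq 3$. If $f \in (x,y)^3$, then $s \geq 4$ and $A$ is not a double point.
Otherwise we complete the square to get $f = x^2 + g(y)$. We may assume that the order $n$
of $g$ is prime to $p$, and then that $g = y^n$, so $s = n-1$. If $A$ is canonical, the
weighted blow-up shows that the sum of the weights exceeds the degree, that is,
$\frac12 + \frac1p + \frac1n > 1$.

Let $p = 2$. If $xy$ occurs in $f$, then (b) gives $f = xy$. Otherwise we may assume
$f \in (x,y)^3$. Suppose $s \leq 8$. By (a) the cubic part is nonzero.

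If the cubic part is a cube, say $x^3$, then $xy^3$ or $y^5$ occurs, since otherwise (a)
with weights $(2,1)$ gives $s \geq 10$. By (b), with weights $(3,2)$ if $xy^3$ occurs and
$(5,3)$ if not, we get $x^3+xy^3$ or $x^3+y^5$. These are $E_7^0$ and $E_8^0$, with
$s = 7$ and $8$.

If the cubic part is not a cube, it has a simple factor $y$. Then, for $n = 2$ and the
weights $(n-1,1)$, we can write
\[
 f = y(x^2 + bxy^{n-1} + cy^{2n-2}) + (\text{terms of weight} > 2n-1).
\]
Adding a multiple of $y^{n-1}$ to $x$ makes $c = 0$. If $b = 0$, then after discarding
squares $f$ has the same shape with $n+1$ in place of $n$. Since $s \geq 2n$ by (a), we
reach $b \neq 0$ with $n \leq 4$, and (b) gives $x^2y + xy^n$.
\end{proof}

The following is in the spirit of the characterization of Zariski singularities in
\cite[Section 2]{Sch}.

\begin{lem} \label{lem:regular}
Let $D$ be a $p$-closed derivation on a Zariski singularity $A$ such that $D(z)$ is a unit.
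Then $C = A^D$ is regular and $A = C[z]$.
\end{lem}

\begin{proof}
Dividing by $D(z)$ we may assume $D(z) = 1$, and then $D^p = 0$. By Taylor's formula
$A = \bigoplus_{i<p} Cz^i$, and every $D$-stable ideal is extended from $C$. We have
$f_xD(x) + f_yD(y) = 0$, and $f_x,f_y$ is a regular sequence in $A$. Hence $D(x)$ and $D(y)$
lie in $(f_x,f_y)A \subset (x,y)A$. So the ideal $(x,y)A$ is $D$-stable. It has colength
$p$, and therefore equals $\fm_CA$. By faithful flatness $\fm_C$ has two generators.
\end{proof}

\section{$\mu_p$- and $\alpha_p$-actions on K3-like surfaces} \label{sec:actions}

In this section $G$ is $\mu_p$ or $\alpha_p$. If $Y$ has only Zariski singularities, we
write $s_P = s(\hat\cO_{Y,P})$ and $s(Y) = \sum_{P \in \Sing(Y)} s_P$.

\begin{prop} \label{prop:RH}
Let $Y$ be a normal K3-like surface, and $\pi \colon X \to Y$ the covering associated with
a nontrivial $G$-torsor over $Y^{\sm}$. Suppose that at each $P \in \Sing(Y)$ the extension
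of complete local rings has the form
\begin{equation} \label{eq:shape}
 A = k[[u^p,v^p]][f] \subset B = k[[u,v]].
\end{equation}
Then each $P$ is a Zariski singularity, and $\Fix(G)$ has length $s_P$ above $P$. The
surface $X$ is Gorenstein with $\omega_X \cong \cO_X$, and
\[
 \chi(\cO_X) = 2p - \frac{p^2-1}{12}\,s(Y).
\]
In particular, $X$ is K3-like if and only if $s(Y) = 24/(p+1)$.
\end{prop}

\begin{proof}
We may assume $f(0,0) = 0$. With $x = u^p$, $y = v^p$, $z = f$, the ring $A$ is defined by
$z^p = f^{(p)}(x,y)$, where $f^{(p)}$ is obtained by raising the coefficients to the $p$-th
power. As $A$ is normal and singular, it is a Zariski singularity, and $f_u,f_v$ is a
regular sequence in $B$ of colength $s_P$. From $D(f) = 0$ we get
$(D(u),D(v)) = b\,(f_v,-f_u)$. Here $b$ is a unit, since there are no fixed points above
$Y^{\sm}$. So the ideal $J$ of $\Fix(G)$ is $(f_u,f_v)$ at this point.

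We claim that there is an exact sequence
\begin{equation} \label{eq:seq}
 0 \to N \to \pi^*\Omega^1_Y \to \Omega^1_X \xrightarrow{dg \mapsto D(g)} J \to 0
\end{equation}
in which $N$ is isomorphic to an ideal of colength $p^2s(Y)$, cosupported at the fixed
points. Define $N$ as the kernel. Over $Y^{\sm}$, where $X$ is given by $t^p = q$, we have
$\Omega^1_X = (\pi^*\Omega^1_Y/\cO_X\eta) \oplus \cO_X\,dt$. So the sequence is exact there,
and $N$ is free with basis $\eta$. Above $P$ we have
\[
 B \otimes_A \Omega^1_A = \frac{B\,dx \oplus B\,dy}{(f_u^p\,dx + f_v^p\,dy)} \oplus B\,dz,
 \qquad dx, dy \mapsto 0, \quad dz \mapsto df .
\]
By the Koszul complex, the cokernel $\Omega^1_B/B\,df$ maps isomorphically to $(f_u,f_v)$,
and the kernel is isomorphic to $(f_u^p,f_v^p)$, which has colength $p^2s_P$. The double
dual of $N$ is thus invertible and generated by $\eta$, and the claim follows.

Both $X$ and $Y$ are local complete intersections. For such a surface $S$, the conormal
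sequence of a projective embedding resolves $\Omega^1_S$ by two vector bundles, and
$\det\Omega^1_S = \omega_S$. The resolution of $\Omega^1_Y$ stays exact under $\pi^*$,
because it does so generically and $X$ is integral. The ideals $N$ and $J$ are cosupported
at finitely many smooth points, so they have finite resolutions and trivial determinants.
Taking determinants in \eqref{eq:seq} gives $\omega_X \cong \pi^*\omega_Y \cong \cO_X$.

The Riemann--Roch theorem holds on a projective local complete intersection, with the Todd
class of the virtual tangent bundle \cite[Corollary 18.3.1]{Ful}. For $S = X,Y$ we have
$c_1(\Omega^1_S) = 0$, so it gives
\[
 12\chi(\cO_S) = \deg c_2(\Omega^1_S) = -\deg\ch_2(\Omega^1_S).
\]
It also gives $\deg\ch_2(J) = -s(Y)$ and $\deg\ch_2(N) = -p^2s(Y)$. The additivity of
$\ch_2$ in \eqref{eq:seq} now reads
\[
 -p^2s(Y) + 12p\,\chi(\cO_Y) - 12\chi(\cO_X) + s(Y) = 0. \qedhere
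\]
\end{proof}

\begin{prop} \label{prop:config}
Let $X \to Y$ be a maximal $G$-quotient morphism between normal K3-like surfaces. If
$G = \mu_p$, then $\Sing(Y) = \frac{24}{p+1}A_{p-1}$. If $G = \alpha_p$, then either
$\Sing(Y)$ is as in Table \ref{table:main}, or $p \geq 3$ and $\Sing(Y)$ is one point,
which is not an RDP.
\end{prop}

\begin{proof}
By Lemma \ref{lem:dual} we can apply Lemma \ref{lem:fixed} to $Y \to X^{(p)}$. So this
morphism is a torsor over the smooth locus of $X^{(p)}$, which contains the image of
$\Sing(Y)$. This gives \eqref{eq:shape}, and hence $s(Y) = 24/(p+1)$.

If $G = \mu_p$, we can choose $u,v$ to be eigenvectors of $D$. The fixed point is isolated,
so both eigenvalues are nonzero. Thus $s_P = 1$, and $P$ is of type $A_{p-1}$.

If $G = \alpha_p$, then $D$ is nilpotent on $\fm_B/\fm_B^2$, so $s_P \geq 2$. We apply
Lemma \ref{lem:small}. For $p = 2$ the partition of $s(Y)$ is $4+4$ or $8$, giving
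$2D_4^0$, $D_8^0$, or $E_8^0$. For $p = 3$ we have $s_P \neq 2$, so it is $3+3$ or $6$. For
$p = 5$ it is $2+2$ or $4$. For $p \geq 7$ there is only one part. The partitions $3+3$ and
$2+2$ give $2E_6^0$ and $2E_8^0$. When $p \geq 3$ and there is one part, the inequality in
Lemma \ref{lem:small}(2) fails.
\end{proof}

\begin{lem} \label{lem:torsion}
Let $Y$ be an RDP K3 surface, $\tilde Y$ its minimal resolution, and
$H = \Pic(Y^{\sm})_{\tors}$.
\begin{enumerate}
\item If $p \geq 11$, then $H$ has no element of order $p$.
\item If $\Sing(Y)$ has Dynkin type $2D_4$, $D_8$, $E_8$, $2E_6$, or $2E_8$, then $H = 0$.
\item If $\Sing(Y) = \frac{24}{p+1}A_{p-1}$ and $H \neq 0$, then $H$ has order $p$. It is
generated by a divisor $\Delta$ on $\tilde Y$ with $p\Delta \sim \sum_{i,j} ja_ie_{i,j}$.
Here $e_{i,1},\dots,e_{i,p-1}$ are the exceptional chains, suitably ordered and oriented,
and $(a_i)$ is $(1,\dots,1)$, $(1,\dots,1)$, $(1,1,2,2)$, $(1,2,4)$ for $p = 2,3,5,7$.
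\end{enumerate}
\end{lem}

\begin{proof}
Let $R = \bigoplus R_i \subset \Pic(\tilde Y)$ be the lattice of exceptional curves. It has
rank $\leq 21$. Since $\Pic(Y^{\sm}) = \Pic(\tilde Y)/R$, we have
$H \subset \bigoplus R_i^*/R_i$. For a coset $c$, let $\nu(c)$ be the minimum of
$-\Delta^2$ for $\Delta \in c$. For $0 \neq c = (c_i) \in H$, the number
$\nu(c) = \sum \nu(c_i)$ is a positive even integer. It is not $2$: otherwise one of
$\pm\Delta$ would be effective, and would lie in $R$ because it is orthogonal to the
pullback of an ample divisor on $Y$. So $\nu(c) \geq 4$.

The local values are well known \cite[Chapter 4]{CS}. For $A_{n-1}$, the class of
$\frac an\sum_j je_j$ with $0 \leq a < n$ has $\nu = a(n-a)/n$. For $D_4$, $D_8$, $E_6$,
$E_8$ we have $\nu \leq 1$, $2$, $4/3$, $0$ respectively. This proves (2).

(1) An element of order $p$ has nonzero components only at points of type $A_{n_ip-1}$,
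and there $\nu(c_i) = n_ia_i(p-a_i)/p$ with $0 < a_i < p$. Hence
$\sum n_ia_i^2 \equiv 0 \pmod p$. By the bound on the rank, either $\sum n_i = 1$, or
$\sum n_i = 2$ and $p = 11$. Both are impossible, as $-1$ is not a square modulo $11$.

(3) Let $0 \neq c = (a_i) \in H$ have $r$ nonzero components. The mean of $\nu$ over
$c, 2c, \dots, (p-1)c$ is $r(p+1)/6 \leq 4$. Therefore $r = 24/(p+1)$ and $\nu(c) = 4$.
The first equality shows that $H$ injects into each factor $\bZ/p\bZ$. The second says
$\sum a_i(p-a_i) = 4p$. Its only solution for each $p \leq 7$ is the one stated, up to
order and signs, and reversing a chain changes the sign of $a_i$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.6]{Mat}}] \label{thm:inf}
Let $\pi \colon X \to Y$ be a $G$-quotient morphism of RDP K3 surfaces. Then $p \leq 7$
for $G = \mu_p$, and $p \leq 5$ for $G = \alpha_p$. The morphism $Y \to X^{(p)}$ is a
$G'$-quotient morphism for some $G' \in \{\mu_p,\alpha_p\}$.

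If $\pi$ is maximal, then $\Sing(Y)$ and $\Sing(X)$ are given by the rows of Table
\ref{table:main} for $G$ and $G'$ respectively. On each surface the indices (the
subscripts) of the RDPs add up to $24(p-1)/(p+1)$.
\end{thm}

\begin{proof}
The bound for $\alpha_p$ is Lemma \ref{lem:fixed}(2). For $\mu_p$, the torsor over
$Y^{\sm}$ is a nonzero element of $H^1(Y^{\sm},\mu_p) = \Pic(Y^{\sm})[p]$, and Lemma
\ref{lem:torsion}(1) applies. The rest follows from Lemma \ref{lem:dual} and from
Proposition \ref{prop:config}, applied to both morphisms.
\end{proof}

\section{Coverings of RDPs} \label{sec:coverings}

Let $A$ be a complete RDP with maximal ideal $\fm$ and punctured spectrum $V$. For a system
of parameters $a,b$ we have
\[
 H^1(V,\cO) = H^2_{\fm}(A) = A[1/ab]\big/(A[1/a] + A[1/b]).
\]
The Frobenius $F$ acts by taking $p$-th powers. The class of $g/ab$ vanishes if and only if
$g \in (a,b)$.

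Table \ref{table:eq} gives Artin's equations \cite{Art75}, \cite{Art77}, up to scaling of
the variables. In each case let $e$ be the class of $\varepsilon = z/ab$.

\begin{table}[ht]
\caption{Equations of RDPs} \label{table:eq}
\begin{tabular}{clcccc}
\toprule
$p$ & equation & $(a,b)$ & $\lambda = 0$ & $\lambda = 1$ & $m$ \\
\midrule
$2$ & $z^2 = \lambda abz + a^2y + b^2x$ & $(x,y^m)$ & $D_{4m}^0$ & $D_{4m}^m$ & $m$ \\
$2$ & $z^2 = \lambda abz + a^2y + b^2x$ & $(y^2,x)$ & $E_8^0$ & $E_8^2$ & $2$ \\
$3$ & $z^2 = x^3 + y^4 + \lambda x^2y^2$ & $(x,y)$ & $E_6^0$ & $E_6^1$ & $1$ \\
$5$ & $z^2 = x^3 + y^5 + 3\lambda xy^4$ & $(x,y)$ & $E_8^0$ & $E_8^1$ & $1$ \\
\bottomrule
\end{tabular}
\end{table}

The equations show that
\begin{equation} \label{eq:e}
 Ae \cong A/(a,b,z) = k[y]/(y^m), \qquad F(e) = \lambda e .
\end{equation}
Indeed, $A/(a,b) = k[y,z]/(y^m,z^2)$, and $z^p \equiv \lambda(ab)^{p-1}z$ modulo
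$(a^p,b^p)$.

\subsection{$\bZ/p\bZ$-coverings}

We use the following result of Artin \cite[Sections 4--5]{Art77}. An RDP $A$ is the
quotient of $B = k[[u,v]]$ by an action of $\bZ/p\bZ = \langle g \rangle$ that is free
outside the closed point if and only if $A$ appears in the column $\lambda = 1$ of Table
\ref{table:eq}. In this case $\pi_1(V) = \bZ/p\bZ$.

\begin{lem} \label{lem:wild}
In this situation let $\delta = g - 1$. For $1 \leq j \leq p-1$, the ideal
$I_j = \delta^j(\Ker\delta^{j+1})$ of $A$ has colength $m$.
\end{lem}

\begin{proof}
We have $I_1 \supset \dots \supset I_{p-1} = \Tr(B)$. By Artin--Schreier theory, the
$F$-invariant part of $H^1(V,\cO)$ is $H^1(V,\bZ/p\bZ)$, which has order $p$. So the class
of the covering is a nonzero multiple of $e$. This is also the class of the extension
$0 \to \cO \to \Ker\delta^2 \xrightarrow{\delta} \cO \to 0$ on $V$. Taking sections gives
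$I_1 = \Ann(e)$, which settles $p = 2$.

For $p = 3,5$ we have $I_1 = \fm$, and it suffices to show that the $\fm$-primary ideal
$\Tr(B)$ is radical. By Fedder's criterion there is an additive map
$\phi \colon A \to A$ with $\phi(1) = 1$ and $\phi(c^pc') = c\,\phi(c')$. The covering
$V' \to V$ is \'etale, so $F_*\cO_{V'} = \cO_{V'} \otimes F_*\cO_V$, and $\phi$ extends
equivariantly to $B = H^0(V',\cO)$. If $c \in A$ and $c^p = \Tr(c')$, then
$c = \phi(c^p) = \Tr(\phi(c'))$.
\end{proof}

\subsection{$\mu_p$- and $\alpha_p$-coverings}

For a torsor over $V$ we define $\eta$ and $D_\eta$ as in Section \ref{sec:prelim}.

\begin{lem} \label{lem:unit}
Consider either a $\mu_p$-torsor over $V$ with nonzero class in $\Pic(V)$, where $A$ is of
type $A_{p-1}$, or an $\alpha_p$-torsor whose class in $H^1(V,\cO)$ generates $Ae$, where
$A$ is in the column $\lambda = 0$ of Table \ref{table:eq}. Then $A$ has a presentation
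$z^p = f(x,y)$ in which $D_\eta(z)$ is a unit.
\end{lem}

\begin{proof}
For a presentation $z^p = f(x,y)$ let $\eta_0 = dx/f_y = -dy/f_x$. The form
$dz \wedge \eta_0$ generates $\omega_A$, and
$dz \wedge dg = (g_xf_y - g_yf_x)\,dz \wedge \eta_0$ lies in $\fm\,\omega_A$ for all
$g \in A$. So it suffices to show that $\eta$ is a unit multiple of $\eta_0$ modulo the
image of $\Omega^1_A$.

For $z^p = xy$, the group $\Pic(V) = \bZ/p\bZ$ is generated by the divisor $x = z = 0$,
whose $p$-th multiple is the divisor of $x$. Hence the $\mu_p$-torsor is generically
$t^p = x^ig$ with $p \nmid i$ and $g \in A^*$, and $\eta = i\eta_0 + dg/g$.

For $\alpha_p$ we use the coordinates of Table \ref{table:eq}. We have
$\varepsilon^p = q_1 - q_2$ with $q_1 \in A[1/b]$ and $q_2 \in A[1/a]$ as follows:
\[
\begin{array}{c|ccc}
p & q_1 & -q_2 & dq_1 \\ \hline
2 & y/b^2 & x/a^2 & dy/b^2 \\
3 & z/y^3 & yz/x^3 & dz/y^3 \\
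5 & xz/y^5 & (2x^3+y^5)z/x^5 & dx/z
\end{array}
\]
Up to a nonzero constant, $dq_1$ is the form $\eta_0$ of the presentation
$z^2 = a^2y + b^2x$, $x^3 = z^2 - y^4$, or $y^5 = z^2 - x^3$ respectively. A torsor with
class $he$, $h \in A^*$, is given by $t_i^p = h^pq_i + g$ and $t_1 - t_2 = h\varepsilon$
for some $g \in A$. Thus $\eta = h^p\,dq_1 + dg$.
\end{proof}

\section{K3-like coverings of RDP K3 surfaces} \label{sec:main}

\begin{thm}[{\cite[Theorem 7.3]{Mat}}] \label{thm:main}
Let $G$ be $\mu_p$, $\alpha_p$, or $\bZ/p\bZ$.
\begin{enumerate}
\item For a maximal $G$-quotient morphism $X \to Y$ of RDP K3 surfaces, $\Sing(Y)$ and
$\lvert\Pic(Y^{\sm})_{\tors}\rvert$ are as in Table \ref{table:main}. For $G = \mu_p$ the
torsion is generated by the divisor of Lemma \ref{lem:torsion}(3). All entries of the table
occur.
\item Let $Y$ be an RDP K3 surface whose singularities are listed for $G$ in the table. If
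$G = \mu_p$, assume also $\Pic(Y^{\sm})_{\tors} \neq 0$. Then there is a $G$-quotient
morphism $\pi \colon X \to Y$ such that $X$ is K3-like, $X$ is smooth above $\Sing(Y)$,
and $\Supp\Fix(G) = \pi^{-1}(\Sing(Y))$. For $G = \bZ/p\bZ$ the surface $X$ is a smooth K3
surface. For $G = \mu_p,\alpha_p$ it is one of the following:
\begin{itemize}
\item an RDP K3 surface;
\item a normal rational surface with exactly one singular point, which is not an RDP, and
then $p \geq 3$;
\item a non-normal rational surface with one-dimensional singular locus.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
(1) Examples are given in Section \ref{sec:examples}. For $\mu_p$ and $\alpha_p$ the
singularities were found in Theorem \ref{thm:inf}, and we saw there that the torsion is
nonzero for $\mu_p$. In view of Lemma \ref{lem:torsion}, it remains to find $\Sing(Y)$ for
$G = \bZ/p\bZ$.

By Lemma \ref{lem:fixed} and Artin's result, each $P \in \Sing(Y)$ appears in the column
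$\lambda = 1$ of Table \ref{table:eq}, with some value $m_P$ of $m$. Filter $\pi_*\cO_X$ by
the sheaves $\Ker\delta^j$. The graded pieces are $\cO_Y$ and the $p-1$ ideals
$\delta^j(\Ker\delta^{j+1})$, which are trivial on $Y^{\sm}$. Lemma \ref{lem:wild} gives
\begin{equation} \label{eq:wild}
 \chi(\cO_X) = 2p - (p-1)\sum_P m_P .
\end{equation}
Hence $\sum m_P = 2$, and the solutions are the entries of Table \ref{table:main}.

\medskip

(2) Write $U = Y^{\sm}$ and $A_P = \hat\cO_{Y,P}$. We first construct a torsor over $U$.

For $G = \mu_p$ take the torsor given by a generator of $\Pic(U)_{\tors}$. The local Picard
group of a complete RDP is the discriminant group of its root lattice
\cite[Proposition 17.1]{Lip}. So by Lemma \ref{lem:torsion}(3) the class is nonzero at
every singular point.

For $G = \alpha_p$ and $G = \bZ/p\bZ$ consider the $F$-equivariant exact sequence
\[
 0 \to H^1(U,\cO) \to \bigoplus_{P \in \Sing(Y)} H^2_{\fm}(A_P)
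 \xrightarrow{\gamma} H^2(Y,\cO_Y) \cong k .
\]
The map $\gamma$ is nonzero on the socle $\Ext^2(k(P),\cO_Y)$ of each summand, being there
the Serre dual of $H^0(Y,\cO_Y) \to k(P)$. By \eqref{eq:e}, the subspace
$M = \bigoplus A_Pe_P$ is $F$-stable of dimension $\sum m_P = 2$. So $M \cap \Ker\gamma$ is
an $F$-stable line $k\xi$, different from each socle. Whether $M$ is $k \oplus k$ or
$k[y]/(y^2)$, this means that each component of $\xi$ generates $A_Pe_P$. If $\lambda = 0$,
then $F(\xi) = 0$. If $\lambda = 1$, then $F(\xi) \neq 0$, and we rescale to get
$F(\xi) = \xi$. In both cases $\xi$ comes from a $G$-torsor over $U$.

Let $\pi \colon X \to Y$ be the covering associated with the torsor.

Suppose $G = \bZ/p\bZ$. The torsor is nontrivial at each $P$, so there it is Artin's regular
covering. Thus $X$ is smooth and connected, with the required fixed points. Its canonical
sheaf is trivial, since $\pi$ is \'etale outside a finite set. Formula \eqref{eq:wild}
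applies and gives $\chi(\cO_X) = 2$. So $X$ is a K3 surface.

Suppose $G = \mu_p$ or $\alpha_p$. By Lemma \ref{lem:unit}, $D_\eta$ has no fixed point
near $P \in \Sing(Y)$. By Lemma \ref{lem:dual}, $X$ is then normal above a neighborhood of
$P$, and $\cO_X^p = \cO_Y^{D_\eta}$ there. By Lemma \ref{lem:regular}, $X$ is smooth above
$P$ and \eqref{eq:shape} holds. Since $s(Y) = 24/(p+1)$, Proposition \ref{prop:RH} shows
that $X$ is K3-like and has the required fixed points.

If $X$ is normal, then $Y \to X^{(p)}$ is a maximal $\mu_p$- or $\alpha_p$-quotient
morphism. By Proposition \ref{prop:config}, either $X$ is an RDP K3 surface, or $p \geq 3$
and $X$ has one singular point, which is not an RDP. If $X$ is not normal, then
$\dim\Sing(X) = 1$ by Serre's criterion. In the last two cases, adjunction shows that the
minimal resolution of the normalization of $X$ has a nonzero effective anticanonical
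divisor, supported over the non-RDP or over the conductor. So $X$ is birationally ruled. The
base curve is rational, because $Y$ dominates $X^{(p)}$ and a K3 surface has trivial
Albanese variety. Hence $X$ is rational.
\end{proof}

\section{Examples} \label{sec:examples}

\subsection{$\bZ/p\bZ$-quotients}

By Theorem \ref{thm:main}(2), it is enough to find RDP K3 surfaces that contain the required
singularities, and to resolve any others.

\begin{example}
Consider the following Weierstrass models over $\bP^1$, with $\deg a_i \leq 2i$. The
discriminant is given up to a constant.
\[
\begin{array}{c|l|l|l}
p & \text{equation} & \text{discriminant} & \text{RDPs} \\ \hline
2 & y^2 + txy = x^3 + t^3 + t^9 & t^9(1+t^6) & 2D_4^1 \\
3 & y^2 = x^3 + t^2x^2 + t^4 + t^8 & t^{10}(1+t^4) & 2E_6^1 \\
5 & y^2 = x^3 + t^4x + t^5 + t^7 & t^{10}(1-t^2+t^4) & 2E_8^1 \\
2 & y^2 + t^2xy = x^3 + t^5 & t^{17} & E_8^2 \\
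2 & y^2 + t^2xy = x^3 + tx^2 + t^4x & t^{16} & D_8^2
\end{array}
\]
The first three are symmetric under $t \mapsto 1/t$. At $t = 0$, Tate's algorithm gives RDPs
of type $D_4$, $E_6$, $E_8$. They are $F$-split by Fedder's criterion, which singles out
$D_4^1$, $E_6^1$, $E_8^1$ in Artin's list. The fourth equation is that of $E_8^2$. The
fifth becomes that of $D_8^2$ under $t \mapsto t + x\kappa$, where $\kappa \in k[[x,y]]$
solves $\kappa + y\kappa^2 + x^2\kappa^4 = 1$. Away from $t = 0$ the discriminants vanish
to order $< 12$. So all five models are minimal, and they are RDP K3 surfaces.
\end{example}

\subsection{$\mu_p$- and $\alpha_p$-quotients}

We construct $\mu_p$-actions, and obtain the $\alpha_p$-actions as their duals. The surfaces
for odd $p$ are members of the families in \cite[Section 10]{Mat}.

\begin{example}
Let $S \subset \bP(1,1,1,3)$, with coordinates $x,y,z,w$, be the following double plane. For
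$p = 2$ we let $q$ be one of $y^2+yz+z^2$, $(y+z)^2 + xz$, $(y+z)^2$.
\[
\begin{array}{c|l|l}
p & S & \Sing(S) \\ \hline
2 & w^2 + x^3w = z^6 + yzq^2 & x = q = 0 \\
3 & w^2 = x^6+y^6+z^6+xyz(y^3+z^3) & y + z = x^2 - y^2 = 0 \\
5 & w^2 = y^3z^3 + x(x^5+y^5+z^5) & x+y+z = yz = 0 \\
7 & w^2 = x^5y + y^5z + z^5x & (x^5y : y^5z : z^5x) = (2:1:4)
\end{array}
\]
The last column, obtained from the Jacobian criterion, shows that $S$ is a normal K3-like
surface. Let $\mu_p$ act with weights $(0,1,-1,0)$ for $p \leq 5$ and $(1,2,4,0)$ for
$p = 7$, and let $S' = S/\mu_p$. For odd $p$ the fixed points lie over the three coordinate
points of $\bP^2$. For $p = 2$ they satisfy $y = z = 0$ or $x = w = 0$. So they are finitely
many smooth points.

We check that $S'$ is smooth below $\Sing(S)$.
\begin{itemize}
\item For $p = 2$ use the chart $z = 1$, where the singular points have $x = 0$ and $w = 1$.
The quotient of the ambient space has coordinates $u = x/w$, $y$, $v = w^2$. The equation
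becomes $v + u^3v^2 = 1 + yq^2$, where $q^2$ is a polynomial in $y$ and $u^2v$. Its
$v$-derivative at $u = 0$ is $1$.
\item For $p = 3,5$ use the chart $x = 1$. The functions $u = yz$, $v = y^p+z^p$, $w$ are
\'etale coordinates on the ambient quotient where $y \neq z$. The equations become
$w^2 = 1 + v^2 + u^3 + uv$ and $w^2 = 1 + v + u^3$. Their $v$-derivatives are nonzero at the
points in question.
\item For $p = 7$ the map $(x^5y : y^5z : z^5x)$ is an isogeny of the torus $xyz \neq 0$
with kernel $\mu_7 \times \mu_3$. So $S$ has three singular points. The branch curve is the
preimage of a line, so its quotient by $\mu_7$ is smooth. Hence $S'$ is smooth over the
torus.
\end{itemize}

The generator $w/xyz$ of $H^2(S,\cO_S)$ is invariant, and hence so is the $2$-form. The
weights at each fixed point are therefore $(i,-i)$, and its image is of type $A_{p-1}$.
Taking invariants in cohomology gives $h^1(\cO_{S'}) = 0$ and $h^2(\cO_{S'}) = 1$. Outside a
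finite set, $S \to S'$ is a torsor and $\omega_{S'}$ pulls back to $\omega_S \cong \cO_S$.
So the nonzero section of $\omega_{S'}$ has no zeros, and $S'$ is an RDP K3 surface.

By Lemma \ref{lem:dual}, $S' \to S^{(p)}$ is a maximal $G'$-quotient morphism, and we apply
Proposition \ref{prop:config} to it. For odd $p$ the surface $S$ has more than one singular
point, so $S$ is an RDP K3 surface in all cases. Thus $S \to S'$ realizes $\mu_p$ for
$p = 2,3,5,7$.

For $p \leq 5$ the surface $S$ has at most two singular points, so $G' = \alpha_p$. This
realizes $2E_6^0$ and $2E_8^0$, and the first choice of $q$ realizes $2D_4^0$. The other two
choices give one point, of type $D_8^0$ or $E_8^0$. Put $z = 1$, $y = 1+t$, and
$w = 1+q+w'$. The equation becomes
\[
 w'^2 = x^3(1+q+w') + tq^2 .
\]
Its cubic part is $x^2(x+t)$ for $q = t^2+x$, and $x^3$ for $q = t^2$. The singularity is
$D_8^0$ in the former case and $E_8^0$ in the latter.
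\end{example}

\end{document}
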